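\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\cU{\mathcal{U}}
\def\nr{{\rm nr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{ques}[lemm]{Question}

\begin{document}
\title[Unramified classes on cubics]{Squares of unramified classes on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic hypersurfaces, unramified cohomology, zero-cycles, divided powers, stable rationality.}
\subjclass{14C25, 14E08, 14J70, 12G05, 19D45}

\begin{abstract}
We determine the multiplicative structure of the unramified cohomology modulo 2 of a smooth cubic hypersurface of dimension at least 2, over any field of characteristic other than 2 in which $-1$ is a square. It is a split extension of the cohomology of the ground field by an ideal of square zero. The divided powers, external squares, and quadratic norms of the classes in this ideal all vanish.

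It follows that these classes cannot be detected, on any degeneration, by residues of maximal length or by logarithmic forms in characteristic 2. We do not decide whether they are all zero over $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Cubics are now the only very general complex hypersurfaces whose stable rationality is undecided. After work of Totaro (\cite{tot}) and Schreieder (\cite{sch}), stable irrationality was obtained in all dimensions by Hotchkiss in degree at least 5 (\cite{hot}) and by B\"ohning, Graf von Bothmer, Pirutka, and Zhang in degree 4 (\cite{bbpz}). In degree 3, it was proved for threefolds by Engel, de Gaay Fortman, and Schreieder (\cite{egfs}), with a different method.

The obstruction used in \cite{sch} and \cite{hot} is unramified cohomology. A singular complex cubic which is integral and not a cone is rational, so one is led to look for unramified classes on smooth cubics. Over $\C$, there are none in degrees 1, 2, and 3 (see \cite{voi} and \cite{ct2} for degree 3), and it is not known whether there are any in higher degree.

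This article falls short of settling that question. We compute instead the products of such classes, in every dimension and degree, and over non-closed fields as well, where non-zero classes do exist. Let $X$ be a smooth cubic hypersurface of dimension at least 2 over a field $k$ of characteristic other than 2 in which $-1$ is a square. We recall in \S\ref{s2} that there is a canonical decomposition
$$H^\bullet_\nr(X,\Z/2)=H^\bullet(k,\Z/2)\oplus I(X).$$
We prove that $I(X)^2=0$ and that, for each $\alpha\in I(X)$, the external square $\alpha\times\alpha$ vanishes on $X\times X$ (Theorem \ref{main}). Its refinement on the symmetric square of $X$ vanishes too (Theorem \ref{norm}). This separates cubics from the varieties of \cite{sch}: we show in \S\ref{s5} that the specialization argument which proves there that a class is non-zero can never apply to a class on a cubic, however special the cubic may be (Corollary \ref{deg}).

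The geometry we use, collected in \S\ref{s3}, is classical. It consists of the chord construction, as in Manin's book \cite{man}, and the conics residual to a line. The birational description of the symmetric square of $X$ is that of Voisin (\cite{voi}) and Galkin--Shinder (\cite{gs}). What we add is to combine these constructions with non-additive operations in Galois cohomology. We end in \S\ref{s6} with two examples and two questions.

\section{Unramified classes}\label{s2}

Until \S\ref{s6}, the field $k$ has characteristic other than 2 and contains a square root of $-1$. For any extension $L$ of $k$, we set $H^i(L):=H^i(L,\Z/2)$ and we write $(a)\in H^1(L)$ for the class of $a\in L^*$.

\subsection{Operations}\label{s21}

By Voevodsky's theorem (\cite{voe}), $H^\bullet(L)$ is the Milnor ring $K^M_\bullet(L)/2$. In particular, every class is a sum of symbols. We have
\begin{equation}\label{aa}
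(a)\cdot(a)=(a)\cdot(-1)=0,
\end{equation}
and the kernel of the restriction $H^i(L)\to H^i(L(\sqrt a))$ is $(a)\cdot H^{i-1}(L)$.

Since $-1$ is a square, there are {\em divided powers} $\gamma_j:H^i(L)\to H^{ij}(L)$ for all $i\ge2$ (\cite{kah}, Appendix A; \cite{via}, \S2). They commute with field extensions and, if $s_1,\dots,s_r$ are symbols of degree $i$,
\begin{equation}\label{gam}
\gamma_j(s_1+\dots+s_r)=\sum_{l_1<\dots<l_j}s_{l_1}\cdots s_{l_j}.
\end{equation}
This formula implies
\begin{equation}\label{pol}
\gamma_2(a+b)=\gamma_2(a)+ab+\gamma_2(b).
\end{equation}

Let $L$ be a quadratic \'etale algebra over a field $F\supset k$, with involution $\sigma$ and discriminant $d$. The {\em Evens norm} $N:H^i(L)\to H^{2i}(F)$ (\cite{eve}) is multiplicative and commutes with extension of $F$ and with inflation. It satisfies
$$\res N(a)=a\cdot\sigma a,\qquad N(a+b)=N(a)+N(b)+\cores(a\cdot\sigma b),$$
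and $N(\res c)=c^2+c\cdot(d)$ for $c\in H^1(F)$.

\begin{lemm}\label{nres}
For $i\ge2$ and $c\in H^i(F)$, we have $N(\res c)=0$.
\end{lemm}

\begin{proof}
Since $\cores\circ\res=0$, the map $c\mapsto N(\res c)$ is additive, so we may assume that $c$ is a symbol. By multiplicativity and (\ref{aa}), we then have $N(\res c)=c\cdot(d)^i=0$.
\end{proof}

\subsection{Values of unramified classes}

Let $X$ be a smooth projective $k$-variety. We denote by $H^i_\nr(X)\subset H^i(k(X))$ the group of classes with no residue at any discrete valuation which is trivial on $k$. We use the following standard facts (\cite{ct1}, \S4; \cite{mer}, \S2).
\begin{itemize}
\item This group is unchanged when $k(X)$ is replaced by a purely transcendental extension.
\item A class $\alpha\in H^i_\nr(X)$ extends uniquely to the \'etale cohomology of each local ring of $X$. It therefore has a value $\alpha(x)\in H^i(L)$ at each point $x\in X(L)$.
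\item Together with corestriction, these values define a homomorphism $\alpha:\CH_0(X_L)\to H^i(L)$.
\end{itemize}

From now on, $X\subset\P^{n+1}_k$ is a smooth cubic hypersurface of dimension $n\ge2$, with hyperplane class $h$. We set
$$I(X):=\{\alpha\in H^\bullet_\nr(X)\mid \alpha(h^n)=0\}.$$
Since the zero-cycle $h^n$ has odd degree, we have $H^\bullet_\nr(X)=H^\bullet(k)\oplus I(X)$. Since $X$ is geometrically connected and simply connected, {\em the group $I(X)$ lives in degrees $\ge2$.} All classes below are homogeneous.

\section{Chords and conics}\label{s3}

\begin{lemm}\label{chord}
Let $L$ be an extension of $k$ and let $x,y\in X(L)$. There is a point $z\in X(L)$ such that
$$\forall\alpha\in I(X)\qquad \alpha(z)=\alpha(x)+\alpha(y).$$
\end{lemm}

\begin{proof}
Let $\lambda\subset\P^{n+1}_L$ be a line through $x$ and $y$, tangent to $X$ if $x=y$. The intersection class $X\cdot\lambda\in\CH_0(X_L)$ is $h^n$. If $\lambda\not\subset X$, it is represented by $x+y+z$ for some $z\in X(L)$. If $\lambda\subset X$, it is represented by any divisor of degree 3 on $\lambda$, and we take $z=x$. In both cases, $x+y+z=h^n$, and we apply $\alpha$.
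\end{proof}

\begin{lemm}\label{conic}
Assume that $X$ contains a line $\ell$ defined over $k$. Let $L$ be an extension of $k$ and let $x\in X(L)$. There is an element $d\in L^*$ such that
$$\forall\alpha\in I(X)\qquad \alpha(x)\in(d)\cdot H^\bullet(L).$$
\end{lemm}

\begin{proof}
If $p$ is a point of $\ell$ with values in any field, we have $3p=h^n$, hence $\alpha(p)=0$ for all $\alpha\in I(X)$. By \S\ref{s21}, it is therefore enough to find an extension $L'/L$ of degree $\le2$ over which $x$ is rationally equivalent to a point of $\ell$.

We may assume $x\notin\ell$. If the plane $\Pi:=\langle x,\ell\rangle$ is contained in $X$, we take $L'=L$. Otherwise, $\Pi\cap X$ is the union of $\ell$ and a conic $C$ through $x$, and $C\cap\ell$ has a point $p$ over an extension $L'$ of degree $\le2$. If $C$ is smooth, it is isomorphic to $\P^1_L$. If not, it has a singular $L$-point, because the characteristic is not 2. Any other $L'$-point of $C$ is joined to that singular point by a line contained in $C$. In both cases, $x$ and $p$ are rationally equivalent over $L'$.
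\end{proof}

\section{Products, squares, and norms}\label{s4}

For unramified classes $\alpha$ and $\beta$ on $X$, we set $\alpha\times\beta:=p_1^*\alpha\cdot p_2^*\beta\in H^\bullet_\nr(X\times X)$.

\begin{theo}\label{main}
Let $X$ be a smooth cubic hypersurface of dimension at least $2$ over $k$ and let $\alpha,\beta\in I(X)$. For any extension $L$ of $k$ and any $x,y\in X(L)$, we have
\begin{itemize}
\item[\rm a)] $\alpha(x)\beta(x)=0$, and $\gamma_j(\alpha(x))=0$ for all $j\ge2${\rm ;}
\item[\rm b)] $\alpha(x)\alpha(y)=0${\rm ;}
\item[\rm c)] $\alpha(x)\beta(y)=\beta(x)\alpha(y)$.
\end{itemize}
In particular, $I(X)$ is an ideal of square zero, $\alpha\times\alpha=0$, and $\alpha\times\beta=\beta\times\alpha$.
\end{theo}

\begin{proof}
{\em Assume first that $X$ contains a line defined over $k$.} By Lemma \ref{conic}, both $\alpha(x)$ and $\beta(x)$ are sums of symbols with the same first factor $(d)$. The product of any two of these symbols vanishes by (\ref{aa}). Together with (\ref{gam}), this proves a).

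Let $z$ be the point given by Lemma \ref{chord}. We apply a) at the three points $x$, $y$, and $z$. Using (\ref{pol}), we obtain
$$0=\gamma_2(\alpha(z))=\gamma_2(\alpha(x)+\alpha(y))=\alpha(x)\alpha(y),$$
which is b). Similarly,
$$0=\alpha(z)\beta(z)=\alpha(x)\beta(y)+\alpha(y)\beta(x),$$
which is c).

{\em In general,} $X$ has a smooth linear section of dimension 2 over an extension of $k$ of odd degree (over $k$ itself if $k$ is infinite). This surface contains 27 geometric lines, so $X$ acquires a line over an extension $k'/k$ of odd degree. One of the residue fields $L'$ of $L\otimes_kk'$ has odd degree over $L$, and $H^\bullet(L)$ injects into $H^\bullet(L')$. The three identities hold over $L'$, hence over $L$.

The last statement follows by taking for $(x,y)$ the generic point of $X\times X$, since $I(X)$ is an $H^\bullet(k)$-submodule of $H^\bullet_\nr(X)$.
\end{proof}

The field $k(X\times X)$ is a quadratic extension of $k(\Sym^2X)$, and $\alpha\times\alpha$ is the restriction of the class $N(p_1^*\alpha)$. The next statement therefore strengthens the vanishing of $\alpha\times\alpha$.

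\begin{theo}\label{norm}
For any $\alpha\in I(X)$, the class $N(p_1^*\alpha)\in H^\bullet(k(\Sym^2X))$ vanishes.
\end{theo}

\begin{proof}
Set $F:=k(\Sym^2X)$ and $L:=k(X\times X)$, and let $(x,y)$ be the generic point of $X\times X$.

Let us check that $N(\alpha(x))$ is unramified. Let $F_v$ be the completion of $F$ at a discrete valuation which is trivial on $k$, and set $L_v:=L\otimes_FF_v$. Since $X$ is proper and $\alpha$ is unramified, the image of $\alpha(x)$ in each factor of $L_v$ is inflated from the residue field. If $L_v/F_v$ is split or unramified, the norm of that image is inflated from the residue field of $F_v$. If $L_v/F_v$ is ramified, the two residue fields are equal. The image of $\alpha(x)$ is then the restriction of a class in $H^\bullet(F_v)$ of degree $\ge2$, and its norm vanishes by Lemma \ref{nres}. In neither case is there a residue.

The chord $\langle x,y\rangle$ is defined over $F$ and meets $X$ at a third point $z\in X(F)$. The map $\{x,y\}\mapsto(z,\langle x,y\rangle)$ is a birational isomorphism from $\Sym^2X$ onto the projectivization of $T_{\P^{n+1}}\vert_X$. Thus $F$ is purely transcendental over $k(z)\simeq k(X)$, and
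$$N(\alpha(x))=\delta(z)$$
for some $\delta\in H^\bullet_\nr(X)$.

By Theorem \ref{main}, the class $\delta(z)$ vanishes in $H^\bullet(L)$. Since $(x,y)\mapsto(z,y)$ is a birational involution of $X\times X$, this means $p_1^*\delta=0$. Evaluating this class on the zero-cycle $h^n$ of the second factor, we obtain $3\delta=0$, hence $\delta=0$.
\end{proof}

\section{Degenerations}\label{s5}

Assume that $k$ is the fraction field of a discrete valuation ring $A$, with uniformizer $t$ and algebraically closed residue field $\kappa$. We allow $\kappa$ to have characteristic 2. Let $\cU$ be a smooth integral $A$-scheme with integral special fiber $U$ and let $f:\cU_k\to X$ be a morphism. For example, $\cU$ may be a suitable open subset of any model of $X$.

The divisor $U$ defines a discrete valuation on $k(\cU)$, with uniformizer $t$. There is a ring homomorphism
$$s_t:H^\bullet(k(\cU))=K^M_\bullet(k(\cU))/2\longrightarrow K^M_\bullet(\kappa(U))/2$$
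which sends $(t^mu)$ to $(\bar u)$ for each unit $u$ (\cite{mil}, \S2). We set $\alpha_U:=s_t(f^*\alpha)$.

There are two usual ways to see that a class in $K^M_i(\kappa(U))/2$ is not zero. First, a flag
$$U'=Z_0\supset Z_1\supset\dots\supset Z_i$$
of smooth irreducible subvarieties of a birational model $U'$ of $U$, with $Z_j$ of codimension $j$, defines a valuation $v:\kappa(U)^*\to\Z^i$. The rule $(a)\mapsto v(a)$ extends to a ring homomorphism
$$\rho_v:K^M_\bullet(\kappa(U))/2\longrightarrow\textstyle\bigwedge^\bullet(\Z/2)^i,$$
whose component of degree $i$ is the {\em iterated residue} along the flag. Second, if $\kappa$ has characteristic 2, there is the ring homomorphism
$$\dlog:K^M_\bullet(\kappa(U))/2\longrightarrow\Omega^\bullet_{\kappa(U)/\kappa}.$$
It was used for this purpose by Bloch and Esnault (\cite{be}).

\begin{coro}\label{deg}
Let $\alpha\in I(X)$ have degree $i$. For any $\cU$ and $f$ as above,
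\begin{itemize}
\item[\rm a)] the iterated residue of $\alpha_U$ along any flag of length $i$ vanishes{\rm ;}
\item[\rm b)] if $\kappa$ has characteristic $2$, the form $\dlog\alpha_U$ vanishes.
\end{itemize}
\end{coro}

\begin{proof}
The scheme $\cU\times_A\cU$ is smooth over $A$, with integral special fiber $U\times U$. Its local ring at the generic point of that fiber is a discrete valuation ring with uniformizer $t$. Let $L$ be its fraction field. The two projections define points $x,y\in X(L)$, and $\alpha(x)\alpha(y)=0$ by Theorem \ref{main}. Since $s_t$ commutes with both projections, we obtain
\begin{equation}\label{sq}
p_1^*\alpha_U\cdot p_2^*\alpha_U=0\qquad\hbox{in }K^M_{2i}(\kappa(U\times U))/2.
\end{equation}

Given a flag as in a), consider the flag
$$U'\times U'\supset Z_1\times U'\supset\dots\supset Z_i\times U'\supset Z_i\times Z_1\supset\dots\supset Z_i\times Z_i.$$
Its valuation takes values in $\Z^i\oplus\Z^i$. With local equations pulled back from the factors, it sends $p_1^*a$ to $(v(a),0)$ and $p_2^*a$ to $(0,v(a))$. The iterated residue of the left side of (\ref{sq}) is therefore the square of $\rho_v(\alpha_U)\in\Z/2$. This proves a).

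If $\omega:=\dlog\alpha_U$, relation (\ref{sq}) gives $p_1^*\omega\wedge p_2^*\omega=0$. Since $\Omega^1_{U\times U}=p_1^*\Omega^1_U\oplus p_2^*\Omega^1_U$, this forces $\omega=0$, which proves b).
\end{proof}

\begin{rema}
In \cite{sch}, the unramified class is the pullback of the symbol $(x_1)\cdots(x_i)$ to a quadric bundle over $\P^i$. It is shown to be non-zero by specializing to a bundle with a rational section, on which the symbol has a non-zero iterated residue. Corollary \ref{deg} a) says that this cannot happen for a class in $I(X)$.
\end{rema}

\section{Examples and open questions}\label{s6}

The ideal $I(X)$ can be non-zero over a non-closed field. For a cubic surface, its part of degree 2 is the 2-torsion of the Brauer group modulo constant classes, and this group can be $\Z/2$ or $(\Z/2)^2$ (\cite{sd}).

The hypothesis that $-1$ be a square cannot be dropped. Let $X$ be a smooth real cubic hypersurface of dimension $n$ such that $X(\R)$ has two connected components. For $i>n$, evaluation at real points identifies $H^i_\nr(X)$ with $(\Z/2)^2$ (\cite{ctp}). There is therefore a class $\alpha\in I(X)$ which takes the value $(-1)^i$ at some real point, and $\alpha^2$ is not zero.

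The external product on $I(X)$ is alternating by Theorem \ref{main}, but our argument says nothing more about two different classes.

\begin{ques}
Is $\alpha\times\beta=0$ for all $\alpha,\beta\in I(X)$?
\end{ques}

\begin{ques}
Is $I(X)=0$ for every smooth complex cubic hypersurface $X$ of dimension at least 2?
\end{ques}

A negative answer to the second question would prove that very general cubics of that dimension are not stably rational. By Corollary \ref{deg}, it would require a proof of non-vanishing other than the two described in \S\ref{s5}.

\end{document}
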